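\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\wh}{\widehat}

\title{The fibered Burnside functor of $p$-groups over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
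We find all subfunctors and all composition factors of the $A$-fibered Burnside functor $kB^A$ on $p$-groups, for every prime $p$, every field $k$ and every abelian group $A$ of finite non-zero $p$-rank. The functor is uniserial exactly when $k$ does not have characteristic $p$. In characteristic $p$, its subfunctors correspond to the closed subsets of an explicit directed graph, and every central extension of a finite $p$-group by $A$ contributes a composition factor.
\end{abstract}

\maketitle

\section{Introduction}

The Burnside ring records the actions of a finite group on finite sets, and Bouc's biset functors \cite{bouc} organize the maps between these rings as the group varies. The resulting functor is closely tied to representation theory. Bouc and Th\'evenaz \cite{BT} showed that, on $p$-groups and with rational coefficients, it has length two, and that its socle comes from the Dade group.

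Passing to monomial actions with coefficients in an abelian group $A$ gives the fibered Burnside ring $B^A(G)$ of Dress \cite{dress}. Over a field $k$, these rings form a fibered biset functor $kB^A$ in the sense of Boltje and Co\c{s}kun \cite{BC}. Co\c{s}kun and Y{\i}lmaz \cite{CY} proved that $kB^A$ is uniserial on $p$-groups, and found its composition factors, when $A$ is a non-trivial cyclic $p$-group and $k$ is a large enough field of characteristic $q\neq p$. Boltje and Y{\i}lmaz \cite{BY} then treated all finite groups and more general fibers in characteristic zero. Aslan and Co\c{s}kun \cite{AC} studied the underlying ordinary $p$-biset functor, also in characteristic zero. All of this work rests on idempotents whose denominators are divisible by $p$. In characteristic $p$, the closest results concern the ordinary Burnside functor. Bouc \cite{Brat} classified the subfunctors of its quotient $kR_{\mathbb Q}$, and Bourizk \cite{bourizk} described some of its subfunctors.

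In this paper we remove the conditions on $k$ from the theorem of Co\c{s}kun and Y{\i}lmaz, and we allow any fiber group of finite $p$-rank $r\geq1$. The main case is $q=p$, where the answer is of a different kind (Theorem \ref{main}). There is a composition factor $S_{W,k}$ for every central extension $W$ of a finite $p$-group by $A$. If $r\geq2$, there are no others, and the subfunctors correspond to the classes of extensions that are closed under passing to overgroups. If $r=1$, there are further factors, attached to Steinberg modules. If the $p$-part of $A$ has order $2$, there are also three series attached to dihedral and semidihedral groups. In all cases we give the multiplicities and the whole lattice of subfunctors, which is distributive and uncountable. For $q\neq p$, the known idempotent method shows that $kB^A$ remains uniserial (Theorem \ref{coprime}).

The classification extends to nilpotent groups. We do not obtain one for all finite groups, but we show that there the lattice is no longer distributive.

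Several ingredients are adapted from Bouc's work. The element $\omega_\Gamma$ below is the faithful part of the regular set, in the sense of \cite{bouc}. Our exceptional generators are modelled on the extraspecial and dihedral relations of \cite{BDade}, and Proposition \ref{quotient} uses Roquette's reduction, as in \cite{Brat}. Lemma \ref{coefficient} counts linked sections, as do the bilinear forms of \cite{BST}. The main new step is Lemma \ref{key}, which averages over maximal subgroups and reduces the problem to a single kind of central product.

Section \ref{prel} restates the theory of fibered biset functors in terms of central extensions. Section \ref{functor} constructs a basis and a filtration of $kB^A$ in characteristic $p$. Section \ref{composition} analyses the layers of this filtration and proves the main theorems.

\section{Fibered bisets and central extensions}\label{prel}

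Throughout, $p$ is a prime, $k$ is a field of characteristic $q\geq0$, and $A$ is an abelian group for which $A[p]=\{a\in A\mid a^p=1\}$ has finite order $p^r$. Let $\mathcal C_p$ be the $k$-linear $A$-fibered biset category of finite $p$-groups \cite{BC,CY}. It only involves homomorphisms from $p$-groups to $A$, so \emph{we replace $A$ by its $p$-primary torsion subgroup}.

\subsection{Fibered bisets}
An \emph{$A$-group} is a group $\Gamma$ containing $A$ as a central subgroup, such that $\Gamma/A$ is a finite $p$-group. It is a nilpotent, locally finite $p$-group, and its \emph{size} is $\size\Gamma=|\Gamma:A|$. Isomorphisms and embeddings of $A$-groups are required to be the identity on $A$. We write $\Out_A(\Gamma)$ for the corresponding outer automorphism group.

An \emph{$A$-subgroup} is a subgroup containing $A$. A \emph{maximal subgroup} will mean an $A$-subgroup of index $p$; it is normal. A subgroup $H$ is \emph{$A$-free} if $H\cap A=1$. There are finitely many of these, since $r$ is finite. We write $N(H)$ for the normalizer of such a subgroup, and call the $A$-group $W(H)=N(H)/H$ its \emph{Weyl group}. A \emph{section} is a pair $(T,R)$, where $T$ is an $A$-subgroup and $R\unlhd T$ is $A$-free.

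Let $\widetilde{\mathcal C}$ be the following category. Its objects are the $A$-groups. The morphisms $\Gamma\to\Gamma'$ form the Grothendieck group, with coefficients in $k$, of the $(\Gamma',\Gamma)$-bisets on which the two actions of $A$ agree and are free with finitely many orbits. To compose, one takes the usual product of bisets and discards the non-free $A$-orbits, as in \cite[Section 2]{BC}. Thus $\mathcal C_p$ is the full subcategory on the objects $G\times A$.

The usual relations between bisets hold in $\widetilde{\mathcal C}$, with the non-free terms omitted. As in \cite[Lemma 2.3.26]{bouc}, Goursat's lemma writes every transitive biset as
\begin{equation}\label{goursat}
\Ind_{T'}^{\Gamma'}\Inf_{T'/R'}^{T'}\Iso\Def^T_{T/R}\Res^\Gamma_T
\end{equation}
for two sections and an isomorphism $T/R\cong T'/R'$ of $A$-groups.

\begin{lemma}
Restriction from $\widetilde{\mathcal C}$ to $\mathcal C_p$ is an equivalence between the categories of $k$-linear functors to vector spaces.
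\end{lemma}
\begin{proof}
Given $\Gamma$, choose a finite subgroup $G$ with $GA=\Gamma$. The kernel of $G\times A\to\Gamma$ is $A$-free, and inflation followed by deflation is the identity of $\Gamma$. So every object of $\widetilde{\mathcal C}$ is a retract of an object of $\mathcal C_p$.
\end{proof}

We may therefore work on $\widetilde{\mathcal C}$, where $kB^A=\Hom_{\widetilde{\mathcal C}}(A,-)$. The space $kB^A(\Gamma)$ has a basis of elements $[H]=[\Gamma/H]$, indexed by the conjugacy classes of $A$-free subgroups. For $\Gamma=G\times A$, the usual basis element $[U,\phi]_G$ corresponds to $H=\{(u,\phi(u)^{-1})\mid u\in U\}$. The basic operations are
\[
\Ind[H]=[H],\qquad \Inf[H/R]=[H],\qquad
\Res^\Gamma_T[H]=\sum_{g\in[T\backslash\Gamma/H]}[T\cap{}^gH],
\]
and $\Def^\Gamma_{\Gamma/R}[H]$ is $[HR/R]$ if $HR$ is $A$-free, and zero otherwise.

\subsection{Simple functors}
Let $F$ be a functor and $v\in F(\Gamma)$. We write $\gen v$ for the subfunctor generated by $v$. We call $v$ \emph{singular} if all proper restrictions and all proper deflations kill it. In that case, by (\ref{goursat}), the functor $\gen v$ vanishes on $A$-groups of smaller size, and $\gen v(\Gamma)=k\Out_A(\Gamma)v$. If $\Gamma$ has least size subject to $F(\Gamma)\neq0$, we call it \emph{minimal} for $F$; then all of $F(\Gamma)$ is singular.

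Bouc's parametrization \cite[Theorem 4.3.10]{bouc} carries over, because of (\ref{goursat}). A simple functor $S$ has a minimal $A$-group $\Gamma$, unique up to isomorphism, and it is determined by $\Gamma$ and the simple $k\Out_A(\Gamma)$-module $V=S(\Gamma)$. We write $S=S_{\Gamma,V}$. The functor denoted by $S_{G,1}$ in \cite{CY} is $S_{G\times A,k}$.

If $F$ has finite-dimensional values, the multiplicity $[F:S]$ is that of $S(\Gamma)$ in the $\End(\Gamma)$-module $F(\Gamma)$, for any $\Gamma$ with $S(\Gamma)\neq0$. It is additive on exact sequences, and every non-zero $F$ has a composition factor.

\section{Fibered Burnside functor in characteristic $p$}\label{functor}

From here until Section \ref{other}, we assume that $q=p$ and $r\geq1$.

\subsection{A M\"obius basis}
For an $A$-free subgroup $H$ of $\Gamma$, put
\[
\xi_H=[H]-\sum_{K>H,\ |K:H|=p}[K].
\]
Sums over $K$ always run over individual $A$-free subgroups, not over conjugacy classes. By triangularity, the $\xi_H$ form a basis of $kB^A(\Gamma)$, indexed by the conjugacy classes of $A$-free subgroups. In a finite $p$-group, the number of subgroups of index $p$ containing a given proper subgroup is $1$ modulo $p$. Hence
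\begin{equation}\label{inversion}
[H]=\sum_{K\geq H}\xi_K.
\end{equation}
Write $\omega_\Gamma=\xi_1$. This element is fixed by $\Out_A(\Gamma)$. For a section $(T,R)$, put $\xi_{T,R}=\Ind_T^\Gamma\Inf_{T/R}^T\omega_{T/R}$.

\subsection{Actions on the basis}
\begin{prop}\label{actions}
Let $H$ be an $A$-free subgroup of $\Gamma$, and let $N=N(H)$.
\begin{enumerate}
\item[(i)] Let $R\unlhd\Gamma$ be $A$-free. If $R\leq H$, then $\Inf\xi_{H/R}=\xi_H$ and $\Def^\Gamma_{\Gamma/R}\xi_H=\xi_{H/R}$. Otherwise $\Def^\Gamma_{\Gamma/R}\xi_H=0$.
\item[(ii)] We have $\xi_H=\xi_{N,H}$. In general $\xi_{T,R}=\sum\xi_K$, summed over the $K$ with $K\cap T=R$ and $T\leq N(K)$. For each such $K$, the $A$-group $T/R$ embeds in $W(K)$.
\item[(iii)] The element $\omega_\Gamma$ is singular.
\item[(iv)] If $M$ is a maximal subgroup, then in $kB^A(M)$ we have
\[
\Res^\Gamma_M\xi_H=
\begin{cases}
\sum_{g\in[\Gamma/M]}\xi_{{}^gH}&\text{if }N\leq M,\\
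0&\text{if }H\leq M\text{ and }N\not\leq M,\\
\xi_{N\cap M,H\cap M}&\text{if }H\not\leq M.
\end{cases}
\]
\end{enumerate}
\end{prop}
\begin{proof}
The inflation formula is clear. So is $\xi_H=\xi_{N,H}$, because $|K:H|=p$ forces $K\leq N$. By (\ref{inversion}), the linear map given by the stated deflation formula has the correct value on each $[H]$. The same test gives $\Ind_T^\Gamma\xi_H=\sum_{K\cap T=H}\xi_K$ for $H\leq T$. When $H=R$ is normal in $T$, the $p$-group $T/A$ permutes the terms of this sum, and only the fixed ones survive. This proves (i) and (ii).

By (i), proper deflations kill $\omega_\Gamma$. Now restrict its terms to $M$. The term $[1]$ gives $p[1]=0$, and the terms with $K\leq M$ together give $-p\sum_{K\leq M}[K]=0$. Each $K\not\leq M$ gives $-[1]$. These $K$ correspond to the elements of order $p$ in a fixed non-trivial coset of $M$, on which $A[p]$ acts freely by multiplication. Their number is thus divisible by $p$, which proves (iii).

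For (iv), apply the Mackey formula to $\xi_{N,H}$. The first case is immediate. If $N\not\leq M$, we get $\Ind_{N\cap M}^M\Res^N_{N\cap M}\Inf\omega_{N/H}$. This vanishes by (iii) if $H\leq M$. Otherwise $(N\cap M)/(H\cap M)\cong N/H$, which gives the last case.
\end{proof}

\subsection{The filtration by Weyl groups}
By Proposition \ref{actions}, every morphism sends $\xi_H$ to a combination of elements $\xi_K$ such that $W(H)$ embeds in $W(K)$. So for each $A$-group $W$, the $\xi_H$ such that $W$ embeds in $W(H)$ span a subfunctor $I_W$.

\begin{prop}\label{principal}
We have $I_W=\gen{\omega_W}$.
\end{prop}
\begin{proof}
If $W$ is maximal in $W'$, then Proposition \ref{actions} gives
\begin{equation}\label{indomega}
\Ind_W^{W'}\omega_W=\omega_{W'}+\sum_K\Inf_{W'/K}^{W'}\omega_{W'/K},
\end{equation}
where $K$ runs over the normal complements of $W$ in $W'$. Since $W'/K\cong W$, we get $\omega_{W'}\in\gen{\omega_W}$. By induction this holds whenever $W$ embeds in $W'$. Now use $\xi_H=\xi_{N(H),H}$.
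\end{proof}

Fix a total order $\prec$ on the isomorphism classes of $A$-groups which refines the order by size. Let $J_W$ and $J_W^+$ be the subfunctors spanned by the $\xi_H$ with $W(H)\succeq W$ and with $W(H)\succ W$, respectively. The \emph{layer}
\[
\Theta_W=J_W/J_W^+
\]
has a basis consisting of the $\xi_H$ with $W(H)\cong W$. It is generated by $\omega_W$, and it has $S_{W,k}$ as a quotient.

For a subfunctor $F$ of $kB^A$, let $F_W$ be the image of $F\cap J_W$ in $\Theta_W$. Only finitely many layers are non-zero at a given $A$-group, and $J_W^+(W)=0$. Therefore
\begin{equation}\label{graded}
[F:S]=\sum_W[F_W:S],\qquad\text{and}\qquad F_W=\Theta_W\iff\omega_W\in F.
\end{equation}

\section{Subfunctors and composition factors over $p$-groups}\label{composition}

A \emph{normal plane} in a group is a normal subgroup isomorphic to $C_p\times C_p$. By \cite[Theorem 5.4.10]{gorenstein}, a finite $p$-group with no normal plane is cyclic, or generalized quaternion, or dihedral or semidihedral of order at least $16$. An infinite $A$-group $W$ with no normal plane is locally cyclic, as one sees by applying this to the finite subgroups $G$ with $GA=W$ and $|G\cap A|>2$.

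We call an $A$-group $W$ \emph{exceptional} if it has no normal plane or is isomorphic to $D_8$. Thus either $W$ is locally cyclic, or $|A|=2$ and $W$ is a non-abelian dihedral, semidihedral or quaternion group. In both cases $\Omega_1Z(W)=A[p]$ has order $p$. Here $\Omega_1$ denotes the subgroup of elements of order dividing $p$. In particular, exceptional groups exist only when $r=1$.

Let $P=\gen{x,x'}$ be the non-abelian group of order $p^3$ generated by two elements of order $p$. When $r=1$, we identify $Z(P)$ with $A[p]$ and write $\wh W=P\circ W$ for the central product with an $A$-group $W$. Its isomorphism class does not depend on the identification.

\subsection{Singular elements of the layers}
Let $v=\sum c_H\xi_H\in\Theta_W(\Gamma)$, the sum being over conjugacy classes. The \emph{support} of $v$ is the set of subgroups $H$ with $c_H\neq0$. For $A$-free subgroups $H$ and $H'$, let $\mathcal K(H,H')$ be the set of conjugates $K$ of $H$ such that
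\[
|N(H'):N(H')\cap N(K)|=p\quad\text{and}\quad K\cap N(H')=H'\cap N(K).
\]
Put $n(H,H')=|\mathcal K(H,H')|/p$.

\begin{lemma}\label{coefficient}
Suppose that $W(H)\cong W$ and that $M$ is a maximal subgroup containing $N(H)$. Then $n(H,H')$ is an integer for $H'\not\leq M$, and the coefficient of $\xi_H$ in $\Res^\Gamma_Mv$ is
\begin{equation}\label{star}
c_H+\sum_{H'\not\leq M}n(H,H')\,c_{H'},
\end{equation}
where $H'$ runs over conjugacy classes.
\end{lemma}
\begin{proof}
We use Proposition \ref{actions}(iv). The class of $H$ splits into $p$ classes of $M$, so the subgroups contained in $M$ contribute $c_H$. Let $H'\not\leq M$. Every conjugate $K$ of $H$ satisfies $N(K)\leq M$. Hence, by Proposition \ref{actions}(ii), it occurs in $\xi_{N(H')\cap M,H'\cap M}$ exactly when $K\in\mathcal K(H,H')$. The group $H'$ preserves this set and permutes the $p$ classes transitively. So each class contains $n(H,H')$ of its members.
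\end{proof}

The next proof depends on the fact that $n(H,H')$ is independent of $M$.

\begin{lemma}\label{key}
Let $\Gamma\not\cong W$ and $0\neq v\in\Theta_W(\Gamma)$. Suppose that all proper deflations kill $v$. Suppose also that $\Res^\Gamma_Mv=0$ for every maximal subgroup $M$ containing the normalizer of a member of the support. Then $\Gamma=PE$, where $P=\gen{x,x'}$ is as above, $E\cong W$ is an $A$-subgroup centralizing $P$, and $P\cap E=Z(P)$. Moreover $\gen x$ lies in the support.
\end{lemma}
\begin{proof}
Let $H$ lie in the support. Then $H\neq1$, and by Proposition \ref{actions}(i) it contains no non-trivial normal subgroup of $\Gamma$. In particular $N(H)\neq\Gamma$.

We first show that $N(H)$ lies in only one maximal subgroup. Let $\Phi$ be the intersection of the maximal subgroups containing $N(H)$. Then $\Gamma/\Phi$ is elementary abelian, of rank $m\geq1$ say. If $K\in\mathcal K(H,H')$, then $N(K)\leq\Phi$ and $|H':H'\cap N(K)|\leq p$. So the image of $H'$ in $\Gamma/\Phi$ has order at most $p$, and the number of maximal subgroups containing $\Phi$ but not $H'$ is $0$ or $p^{m-1}$. Now add the vanishing expressions (\ref{star}) over all $M\geq\Phi$. The number of these $M$ is $1$ modulo $p$, so for $m\geq2$ we would get $c_H=0$. Hence $m=1$. We denote the unique maximal subgroup containing $N(H)$ by $M_H$.

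Next choose $H$ of least order in the support. By (\ref{star}), the support contains some $H'\not\leq M_H$ with $p\nmid n(H,H')$. Replacing $H$ by a conjugate, we assume that $H\in\mathcal K(H,H')$. Put
\[
N=N(H),\quad N'=N(H'),\quad E=N\cap N',\quad D=H\cap N'=H'\cap N.
\]
Then $N'=EH'$ and $|H':D|=p$, so $E/D\cong W$. This group embeds in $N/H$, which has the same size, so $N=EH$.

We have $M_H\neq M_{H'}$, since only the second contains $H'$. Hence $N$ and $N'$ generate $\Gamma$. In particular $N\not\leq N'$, so $H\neq D$. As $|H|\leq|H'|$, it follows that $|H:D|=p$. Now $E$ has index $p$ in both $N$ and $N'$, so it is normal in $\Gamma$. The subgroup $D=H\cap E=H'\cap E$ is then normal in $N$ and $N'$, hence in $\Gamma$, and therefore trivial.

Thus $H=\gen x$ and $H'=\gen{x'}$ have order $p$, with $N=H\times E$ and $N'=H'\times E$. Every conjugate $K$ of $H$ satisfies $N(K)=K\times E\leq M_H$, and so belongs to $\mathcal K(H,H')$. Hence $n(H,H')=|\Gamma:N|/p$. This number is prime to $p$, so $|\Gamma:E|=p^2$. The commutator $[x,x']$ now lies in $E$ and centralizes $E$, so it is central in $\Gamma$. It is non-trivial because $H$ is not normal. The lemma follows.
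\end{proof}

Consider any $\Gamma=PE$ of this form, and identify $Z=Z(P)$ with $\mathbb F_p$. The finite $\mathbb F_p$-space
\[
V=\Omega_1Z(\Gamma/Z)=P/Z\oplus V_E,\qquad V_E=\Omega_1Z(E/Z),
\]
carries the commutator form $\beta$, for which the sum is orthogonal. It also carries the $p$-th power map $\nu:V\to Z$. This map is linear for odd $p$, and is a quadratic form with polarization $\beta$ for $p=2$. Call a vector \emph{null} if $\nu$ vanishes on it. Let $\mathcal L$ be the set of null lines. Join two of them if they are not orthogonal, and let $\Lambda$ be the adjacency matrix of this graph over $k$.

The members $\ell$ of $\mathcal L$ correspond to the normal planes containing $Z$. If such a plane is not central, the $p$ complements of $Z$ in it form one conjugacy class of $A$-free subgroups $H$. Their common normalizer $M_\ell$ is the centralizer of the plane, and we put $\xi_\ell=\xi_H$.

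A non-normal $A$-free subgroup $H$ with $\size{W(H)}\geq\size E$ has order $p$ and a maximal centralizer, because $|H|\,\size{W(H)}=\size{N(H)}\leq p\size E$. Suppose that two such subgroups $H$ and $H'$ do not commute. Their commutator lies in the centers of both centralizers, so it is central in $\Gamma$. It follows that
\[
[H,\Gamma]=[H',\Gamma],\qquad W(H)\cong N(H)\cap N(H')\cong W(H'),\qquad n(H,H')=1.
\]
Now let $v\in\Theta_W(\Gamma)$ be supported on non-normal subgroups. Let $c_\ell$ be the coefficient of $\xi_\ell$ in $v$, taken to be zero if $\ell$ gives no basis element of $\Theta_W(\Gamma)$. For a basis element $\xi_H=\xi_\ell$ and $M=M_\ell$, the expression (\ref{star}) becomes
\begin{equation}\label{graph}
\bigl((1+\Lambda)c\bigr)_\ell.
\end{equation}
For the remaining $\ell$, every term of (\ref{graph}) is zero.

\begin{prop}\label{exceptional}
If $\Gamma\not\cong W$ and $\Theta_W(\Gamma)$ contains a non-zero singular element, then $W$ is exceptional and $\Gamma\cong\wh W$.
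\end{prop}
\begin{proof}
By Lemma \ref{key} and (\ref{graph}), we have $\Gamma=PE$, and $1+\Lambda$ has a non-zero kernel. Hence $\Lambda^2\neq0$. If $e$ and $e'$ span two null lines, the corresponding entry of $\Lambda^2$ counts the $w\in V$ with
\[
\nu(w)=0,\qquad\beta(w,e)=1,\qquad\beta(w,e')\neq0.
\]
For odd $p$, this number is divisible by $p$ if $\dim\ker\nu\geq3$. So $V_E$ has no non-zero null vector. For $p=2$, it is even if $\dim V\geq5$, by the Chevalley--Warning theorem. It is also even if the radical of $\beta$ contains a non-zero null vector, since translation by that vector preserves the solutions. So in all cases, either $V_E$ has no non-zero null vector, or $p=2$ and $V_E$ is a hyperbolic plane.

In the first case $\Omega_1Z(E)=Z$. A normal plane of $E$ would then contain $Z$ and give a non-zero null vector, so there is none. In the second case the preimage $D$ of $V_E$ is isomorphic to $D_8$. As $[D,E]\leq Z$, we have $E=DC_E(D)$. The normal subgroup $C_E(D)/Z$ of $E/Z$ meets $V_E$ trivially, so it is trivial, and $E=D$. Thus $E$ is exceptional. It follows that $Z=A[p]$ and $\Gamma\cong\wh W$.
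\end{proof}

For exceptional $W$, take $\Gamma=\wh W$ and put
\[
\St_W=\Bigl\{\,\sum_{\ell\in\mathcal L}c_\ell\xi_\ell\Bigm|(1+\Lambda)c=0\Bigr\}\subseteq kB^A(\wh W).
\]

\begin{lemma}\label{steinberg}
Let $W$ be exceptional.
\begin{enumerate}
\item[(i)] The $\xi_\ell$ form a basis of $\Theta_W(\wh W)$, and $J_W^+(\wh W)=k\omega_{\wh W}$.
\item[(ii)] If $W\not\cong D_8$, then $\St_W$ is defined by $\sum c_\ell=0$. If $W\cong D_8$, then $\mathcal L$ is a $3\times3$ grid, and $\St_W$ is defined by the vanishing of all row and column sums. In both cases $\St_W$ is a simple $k\Out_A(\wh W)$-module.
\item[(iii)] The space $\St_W$ maps isomorphically onto the space of singular elements of $\Theta_W(\wh W)$. For $\sigma=\sum c_\ell\xi_\ell\in\St_W$ and a maximal subgroup $M$, we have in $kB^A(M)$
\[
\Res^{\wh W}_M\sigma=\Bigl(\sum_{\ell\not\subseteq M/Z}c_\ell\Bigr)\omega_M.
\]
\end{enumerate}
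\end{lemma}
\begin{proof}
We begin with (ii). For odd $p$, the graph is the complete graph on the $p+1$ lines of $P/Z$. So $1+\Lambda$ has all entries equal to $1$. The automorphisms of $P$ fixing $Z$ induce $\mathrm{SL}_2(p)$ on $P/Z$, and $\St_W$ is its Steinberg module, which is simple.

Let $p=2$ and $W\not\cong D_8$. Then $V_W$ is anisotropic. It has dimension $0$ if $W\cong C_2$, dimension $2$ if $W\cong Q_8$, and dimension $1$ otherwise. The null lines are spanned by $x$, $x'$ and the vectors $x+x'+w$ with $0\neq w\in V_W$. They form a complete graph on $2$, $5$ or $3$ vertices. If $h$ and $h'$ represent two of them, then $hh'$ has order $4$. The map sending $g$ to $g$ or to $ghh'$, according as $g$ centralizes or inverts $hh'$, is an automorphism of the $A$-group $\wh W$. It exchanges the two lines and fixes the others. So the full symmetric group acts on $\mathcal L$, and the module of vectors with sum zero is simple.

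If $W\cong D_8$, then $V\cong\mathbb F_2^2\otimes\mathbb F_2^2$, and the null lines are the nine pure tensors. Two are joined when they lie in different rows and different columns of the grid. The $(i,j)$ entry of $(1+\Lambda)c$ is the total sum of $c$, plus its $i$-th row sum, plus its $j$-th column sum. This gives the stated kernel. The group $\Out_A(\wh W)=\mathrm O_4^+(2)$ contains $S_3\times S_3$, which permutes the rows and the columns. For this subgroup the kernel is the outer tensor product of two absolutely simple modules of dimension $2$. This proves (ii).

For (i), note that $\wh W$ has no non-trivial normal $A$-free subgroup. So if $H\neq1$ and $\size{W(H)}\geq\size W$, then $H=\gen h$ has order $p$ and a maximal centralizer. We claim that $[H,\wh W]=Z$. For odd $p$, this is because $Z$ is the derived subgroup of $\wh W$. For $p=2$, the two conjugates of $h$ commute, and their product is a central involution. Thus $H$ comes from $\mathcal L$. Conversely, the graph is connected, so all its vertices have Weyl group $W(\gen x)\cong W$.

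For (iii), a non-trivial $A$-free subgroup of $M$ whose Weyl group in $M$ has size at least $\size W$ is central of order $p$ in $M$. By (i), it comes from some $\ell$ with $M=M_\ell$, so its coefficient in the restriction is given by (\ref{graph}). By Proposition \ref{actions}, the coefficient of $\omega_M$ in $\Res_M\xi_\ell$ is $1$ if $\ell\not\subseteq M/Z$, and $0$ otherwise.
\end{proof}

When $r=1$, we put $\delta_W=\xi_{\gen x}-\xi_{\gen{x'}}\in I_W(\wh W)$ for every $A$-group $W$. For exceptional $W$, we choose a non-zero element of $\St_W$ as follows:
\[
\sigma_W=\delta_W\quad(W\not\cong D_8),\qquad
\sigma_W=\delta_W+\xi_{\gen u}+\xi_{\gen{u'}}\quad(W\cong D_8).
\]
Here $u,u'$ are non-commuting involutions of $W$, so that the four terms are the corners of a rectangle in the grid. Let $\Sigma_W$ be the subfunctor of $\Theta_W$ generated by the image of $\sigma_W$.

\begin{coro}\label{socle}
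If $W$ is not exceptional, then $\Theta_W\cong S_{W,k}$. If $W$ is exceptional, then every non-zero subfunctor of $\Theta_W$ contains $\Sigma_W$, and $\Sigma_W\cong S_{\wh W,\St_W}$.
\end{coro}
\begin{proof}
Let $\Gamma$ be minimal for a non-zero subfunctor. If $\Gamma\cong W$, the subfunctor is all of $\Theta_W$. Otherwise apply Proposition \ref{exceptional} and Lemma \ref{steinberg}.
\end{proof}

\subsection{The exceptional layers}
We now study $\overline\Theta_W=\Theta_W/\Sigma_W$. The group $D_8$ needs a separate argument.

\begin{lemma}\label{dihedral}
Let $W\cong D_8$, and let $Y$ be a normal plane of $\Gamma$ containing $A$. If $0\neq v\in\Theta_W(\Gamma)$ is supported on subgroups $H$ with $H\cap Y=[H,Y]=1$, then $v$ generates $\Theta_W$.
\end{lemma}
\begin{proof}
Take a counterexample of least size; then $\Gamma\not\cong W$. By Proposition \ref{actions}, the hypothesis passes to any non-zero deflation of $v$. It also passes to any non-zero restriction to a maximal subgroup containing $Y$. Indeed, each subgroup $K$ that arises is normalized by $Y$ and satisfies $K\cap Y=1$. So all these proper deflations and restrictions vanish.

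The normalizers of the members of the support contain $Y$, so Lemma \ref{key} applies and gives $\Gamma\cong\wh W$. Now $Y$ is a point of the grid, and $v$ is supported on the four other points in its row and column. For these four points $M_\ell$ contains $Y$, so (\ref{graph}) vanishes. They form a $4$-cycle in the graph, and the adjacency matrix of a $4$-cycle has square zero modulo $2$. Hence $v=0$, a contradiction.
\end{proof}

\begin{prop}\label{quotient}
Let $W$ be exceptional. If $|W|>2$, then $\overline\Theta_W\cong S_{W,k}$. If $|W|=2$, then the minimal $A$-group of a composition factor of $\overline\Theta_W$ has no normal plane.
\end{prop}
\begin{proof}
Let $\Gamma\not\cong W$ have a normal plane $Y$. Put $Z=A[p]$ and $C=\Omega_1Z(\Gamma)$. We construct an endomorphism $\pi$ of $\Gamma$ which is a sum of morphisms factoring through smaller $A$-groups.

Suppose that $C\neq Z$. If $W(H)\cong W$, then $H\cap C$ is a complement of $Z$ in $C$, since $\Omega_1Z(W)=Z$. Let $\pi=\sum_R\Inf_{\Gamma/R}^\Gamma\Def^\Gamma_{\Gamma/R}$, summed over these complements. It acts as the identity on $\Theta_W(\Gamma)$.

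Suppose that $C=Z$. Then $Y=\gen y\times Z$, its centralizer $M$ is maximal, and $\Gamma/M$ permutes the complements of $Z$ in $Y$ regularly. Put
\[
\pi=\Ind_M^\Gamma\Inf_{M/\gen y}^M\Def^M_{M/\gen y}\Res^\Gamma_M.
\]
The subgroups $H$ with $W(H)\cong W$ are of three types.

\emph{Type 1: $H\cap Y\neq1$.} Then $N(H)\leq M$, and Proposition \ref{actions} gives $\pi\xi_H=\xi_H$.

\emph{Type 2: $H\cap Y=1$ and $H\leq M$.} Then $Y$ embeds as a normal plane in $W(H)$, so $W\cong D_8$. This plane is not central, so $N(H)\not\leq M$ and $\pi\xi_H=0$.

\emph{Type 3: $H\cap Y=1$ and $H\not\leq M$.} Put $T=N(H)Y$ and $R=H\cap M$, and choose $h\in H\setminus M$. The images of $h$ and $y$ in $T/R$ have order $p$ and centralize $(N(H)\cap M)/R\cong W$, and their commutator generates $Z$. So $T/R\cong\wh W$, with $H/R$ and $\gen yR/R$ corresponding to $\gen x$ and $\gen{x'}$. Apply $\Ind_T^\Gamma\Inf_{T/R}^T$ to $\sigma_W$, using Proposition \ref{actions}(ii). The term $\xi_{\gen x}$ gives $\xi_H$, and the term $\xi_{\gen{x'}}$ gives subgroups of type 1. If $W\cong D_8$, the two remaining terms come from sections $(T',R')$ with $Y\leq T'$ and $R'\cap Y=1$, so they give subgroups of type 2.

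Thus types 1 and 2 span $\overline\Theta_W(\Gamma)$. If $W\not\cong D_8$, then in both cases $\pi$ is the identity on $\overline\Theta_W(\Gamma)$. So $\Gamma$ is not minimal for any subquotient of $\overline\Theta_W$. If $W\cong D_8$, a non-zero singular element of $\overline\Theta_W(\Gamma)$ would be killed by $\pi$, and hence be represented by a combination of terms of type 2. By Lemma \ref{dihedral} it would generate $\overline\Theta_W$. This is impossible for a singular element, since $\overline\Theta_W(W)\neq0$ and $\size W<\size\Gamma$.

Finally, suppose that $\Gamma$ has no normal plane. It has a non-trivial $A$-free subgroup only if it is dihedral or semidihedral, and then the Weyl group has order $2$. So if $|W|>2$, every non-zero subfunctor of $\overline\Theta_W$ has minimal $A$-group $W$, and is the whole functor.
\end{proof}

It remains to treat $W=A$ when $|A|=2$. Let $n\geq4$. Let $t,t'$ represent the two classes of non-central involutions in $D_{2^n}$, and let $t$ represent the unique such class in $SD_{2^n}$. Up to conjugacy they generate all the non-trivial $A$-free subgroups, and $N(\gen t)=\gen t\times A$. Put
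\[
a_n=\xi_{\gen t},\quad d_n=\xi_{\gen t}+\xi_{\gen{t'}}\quad\text{in }kB^A(D_{2^n}),\qquad
s_n=\xi_{\gen t}\quad\text{in }kB^A(SD_{2^n}).
\]
We also write $d_3=\sigma_A\in kB^A(D_8)$.

Each of these groups has three maximal subgroups. One is cyclic, say $C$, and one is a dihedral group $D$ containing $t$. The third, $M$, is dihedral in $D_{2^n}$ and quaternion in $SD_{2^n}$. None of them has a non-trivial normal $A$-free subgroup, so $\xi_{A,1}=\xi_1$ in each. Proposition \ref{actions} therefore gives
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &\Res_D&\Res_M&\Res_C\\\hline
a_n&d_{n-1}&\omega_M&\omega_C\\
d_n&d_{n-1}+\omega_D&d_{n-1}+\omega_M&0\\
s_n&d_{n-1}&\omega_M&\omega_C
\end{array}
\end{equation}
The element $d_3$ restricts to $\omega_{C_2\times C_2}$ on each four-group and to $0$ on $C_4$. In particular, every morphism to $A$ kills $a_n$, $d_n$ and $s_n$.

Induction from $D_{2^n}$ to $D_{2^{n+1}}$ or $SD_{2^{n+1}}$ does not change $N(\gen t)$, and it fuses $t$ and $t'$. So it sends $a_n$ to $a_{n+1}$ or $s_{n+1}$, and it kills $d_n$, also for $n=3$.

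Let $\mathcal R$ consist of $A$ and the groups $D_{2^n}$, $SD_{2^n}$ with $n\geq4$. A section $(T,R)$ of one of these groups has $R=1$ or $T/R\cong A$. Since $d_3$ induces to zero, it follows that $\Sigma_A$ vanishes on $\mathcal R$.

\begin{lemma}\label{ordertwo}
Let $|A|=2$, and let $X$ be a non-zero subfunctor of $\Theta_A$. The composition factors of $X/\Sigma_A$ are the $S_{T,k}$ with $T\in\mathcal R$, each with multiplicity $\dim X(T)$. Moreover $X(D_{2^n})$ is $0$, $kd_n$ or $kd_n\oplus ka_n$.
\end{lemma}
\begin{proof}
Let $S_{T,V}$ be a composition factor. Then $T\in\mathcal R$ by Proposition \ref{quotient}. The module $V$ is trivial, since $\Theta_A(T)$ is a permutation module on at most two points and $q=2$.

For the multiplicities, it suffices to show that $S_{T,k}(T')=0$ for distinct $T,T'\in\mathcal R$. If $T\neq A$, then already $\Theta_T(T')=0$. If $T=A$, then $\Theta_A(T')$ generates a subfunctor vanishing at $A$, and this maps to zero in $S_{A,k}$. The last assertion holds because an automorphism exchanges the classes of $t$ and $t'$.
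\end{proof}

\subsection{The lattice of subfunctors}
We define a directed graph $\mathcal P$. Its vertices are the following elements $v$ of $kB^A$, with $W$ taken up to isomorphism. To each we attach a layer and a simple functor $S(v)$.
\[
\begin{array}{c|c|c|c}
v&\text{range}&\text{layer}&S(v)\\\hline
\omega_W&\text{all }A\text{-groups }W&\Theta_W&S_{W,k}\\
\sigma_W&W\text{ exceptional}&\Theta_W&S_{\wh W,\St_W}\\
a_n,\ d_n&|A|=2,\ n\geq4&\Theta_A&S_{D_{2^n},k}\\
s_n&|A|=2,\ n\geq4&\Theta_A&S_{SD_{2^n},k}
\end{array}
\]
The arrows are as follows.
\begin{enumerate}
\item[(A1)] $\omega_W\to\omega_{W'}$ whenever $W$ embeds in $W'$.
\item[(A2)] For exceptional $W$, there is an arrow $\omega_W\to\sigma_W$. If moreover $W$ embeds in $W'$, then $\sigma_W\to\sigma_{W'}$ when $W'$ is exceptional, and $\sigma_W\to\omega_{W'}$ when it is not.
\item[(A3)] If $|A|=2$, then $\sigma_{C_4}\to\omega_{D_8}$ and $\omega_A\to a_4,s_4$. Also, for $n\geq4$,
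\begin{gather*}
a_n\to a_{n+1},\ s_{n+1},\ d_n,\ \omega_{C_{2^{n-1}}};\qquad d_n\to d_{n-1};\\
s_n\to d_{n-1},\ \omega_{C_{2^{n-1}}},\ \omega_{Q_{2^{n-1}}}.
\end{gather*}
\end{enumerate}
A set of vertices is \emph{closed} if no arrow leaves it.

\begin{prop}\label{paths}
For $v,w\in\mathcal P$, we have $w\in\gen v$ if and only if there is a path, possibly of length zero, from $v$ to $w$.
\end{prop}
\begin{proof}
We first check that $v\to w$ implies $w\in\gen v$. For $v=\omega_W$ this follows from Proposition \ref{principal}. So let $r=1$, and let $W$ be maximal in $W'$. The normalizer of $\gen x$ in $\wh W$ is $\gen x\times W$, and similarly for $x'$. Hence (\ref{indomega}) gives
\[
\Ind_{\wh W}^{\wh{W'}}\delta_W=\delta_{W'}+\sum_K\Inf\delta_{W'/K},
\]
summed over the normal complements $K$ of $W$. It follows that $\delta_{W'}\in\gen{\delta_W}$ whenever $W$ embeds in $W'$.

If $W'$ is not exceptional, then $\delta_{W'}$ generates $\Theta_{W'}$ by Corollary \ref{socle}. The same holds for $W'\cong D_8$ by Corollary \ref{socle} and Proposition \ref{quotient}, since $\delta_{D_8}\notin\St_{D_8}$. In both cases $\omega_{W'}\in\gen{\delta_{W'}}$ by (\ref{graded}). This proves (A2) for $W\not\cong D_8$, and also the arrow $\sigma_{C_4}\to\omega_{D_8}$.

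For $W\cong D_8$, it is now enough to show that $\delta_{W'}\in\gen{\sigma_W}$ when $|W':W|=2$. If $W'$ induces an outer automorphism on $W$, then $W$ has no normal complement, and $u,u'$ are conjugate in $W'$. So $\Ind\sigma_W=\delta_{W'}$. Otherwise $W'=WC_{W'}(W)$ is isomorphic to one of the maximal subgroups $\gen xW$ and $\gen{xx'}W$ of $\wh W$. The first contains exactly three corners of the rectangle $\sigma_W$. The second meets the grid in a transversal, so it contains exactly one corner of a suitable rectangle. By Lemma \ref{steinberg}, we get $\omega_{W'}\in\gen{\sigma_W}$, and hence $\delta_{W'}\in\gen{\sigma_W}$.

By (\ref{table}), each of $a_n,d_n,s_n$ restricts to $\omega_{C_2\times C_2}$ on a four-group, and so generates $\omega_D$ for every dihedral $D$. The remaining arrows now follow from (\ref{table}), the induction formulas, and the automorphism exchanging $t$ and $t'$.

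Conversely, suppose that $w\in\gen v$. If $v=\omega_W$, there is a path by Proposition \ref{principal}, since $\omega_{W'}$ has a path to every vertex in its layer.

Let $v=\sigma_W$. We have $\gen v\subseteq I_W$, and $\Sigma_A$ vanishes on $\mathcal R$ when $|A|=2$. So the only case not covered by (A2) is $w=\omega_{W'}$ with $W'$ exceptional. By Lemma \ref{steinberg}, a section of $\wh W$ at which $v$ has non-zero image is $\wh W$ itself or a maximal subgroup containing a normal plane. By (\ref{goursat}), this group is also a section of $W'$. But a section of an exceptional group has a normal plane only if it is a subgroup $C_2\times C_2$ or $D_8$ of a dihedral or semidihedral group. Hence $|W|\leq4$ and $D_8$ embeds in $W'$. The required path is $\sigma_W\to\sigma_{C_4}\to\omega_{D_8}\to\omega_{W'}$.

Finally, let $v$ be $a_n$, $d_n$ or $s_n$. There is a path from $v$ to $\sigma_A$. So there is one to every $\sigma_W$, and to every $\omega_W$ with $W$ neither cyclic nor quaternion. The sections of a cyclic or quaternion $A$-group are subgroups, and are again cyclic or quaternion. By (\ref{table}), the only such sections at which $v$ has non-zero image are $C$, for $a_n$ and $s_n$, and $M$, for $s_n$. This settles the case $w=\omega_W$.

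For $w=a_m$, $d_m$ or $s_m$, we work in $\Theta_A$. There the only non-zero images of $v$ at proper sections are the $d_j$ with $j<n$. Every $d_j$ is killed by proper induction to a member of $\mathcal R$, and $SD_{2^n}$ is a proper subgroup of no member of $\mathcal R$. So by (\ref{goursat}), the element $d_n$ generates only the $d_m$ with $m\leq n$. The element $s_n$ generates only itself and the $d_m$ with $m<n$. The element $a_n$ generates no $a_m$ with $m<n$ and no $s_m$ with $m\leq n$. In each remaining case (A3) provides a path.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p$, and let $A$ be an abelian group with $A[p]$ finite and non-trivial. On $p$-groups, the map
\[
F\longmapsto\mathcal P(F)=\{v\in\mathcal P\mid v\in F\}
\]
is an isomorphism from the lattice of subfunctors of $kB^A$ onto the lattice of closed subsets of $\mathcal P$. The functor $F$ is generated by $\mathcal P(F)$. Its composition factors, counted with multiplicity, are the $S(v)$ with $v\in\mathcal P(F)$.
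\end{theorem}
\begin{proof}
Let $v\in kB^A(\Gamma)$ be a vertex with layer $\Theta_W$. We claim that $v\in F$ as soon as its image lies in $F_W$. For $v=\omega_W$, this is (\ref{graded}). In the other cases $J_W^+(\Gamma)=k\omega_\Gamma$, so $v+\lambda\omega_\Gamma\in F$ for some $\lambda\in k$. There is a proper $A$-subgroup $T$ with $\Res^\Gamma_Tv=\pm\omega_T$, namely $\gen x\times W$ for $\sigma_W$, and a four-group for $a_n,d_n,s_n$. Since $\omega_\Gamma$ is singular, we get $\omega_T\in F$. Proposition \ref{principal} then gives $\omega_\Gamma\in F$, and the claim follows.

Corollary \ref{socle}, Proposition \ref{quotient} and Lemma \ref{ordertwo} give the composition factors of each $F_W$. Together with the claim and (\ref{graded}), they show that
\[
[F:S]=\bigl|\{v\in\mathcal P(F)\mid S(v)\cong S\}\bigr|
\]
for every simple functor $S$. The subfunctor generated by $\mathcal P(F)$ therefore has the same multiplicities as $F$, and equals $F$. So the map is injective.

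The map clearly preserves intersections, and $\mathcal P(F+F')$ contains $\mathcal P(F)\cup\mathcal P(F')$. The identity
\[
[F+F':S]=[F:S]+[F':S]-[F\cap F':S]
\]
shows that these two sets are equal. The same then holds for arbitrary sums, since each element lies in a finite subsum. By Proposition \ref{paths}, the set $\mathcal P(\gen v)$ is the smallest closed set containing $v$. Hence the image of the map consists exactly of the closed sets.
\end{proof}

For $r\geq2$, only the vertices $\omega_W$ and the arrows (A1) occur. For the fiber group $\mathbb C^\times$, whose $p$-part $A$ is a Pr\"ufer group, there is exactly one more vertex, namely $\sigma_A$.

\begin{coro}
Keep the hypotheses of Theorem \ref{main}.
\begin{enumerate}
\item[(i)] The functor $kB^A$ is not uniserial. It has uncountably many subfunctors, and some of them are not finitely generated.
\item[(ii)] Let $Q\neq1$ and $G$ be $p$-groups. The dimension of $S_{Q\times A,k}$ at $G$ is the number of conjugacy classes of pairs $(U,\phi)$, with $U\leq G$ and $\phi\in\Hom(U,A)$, such that $N_G(U,\phi)/U\cong Q$ and $\phi$ extends to $N_G(U,\phi)$.
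\end{enumerate}
\end{coro}
\begin{proof}
For $n\geq3$, let $G_n$ be a minimal non-abelian group of order $p^n$. None of the $A$-groups $G_n\times A$ embeds in another. So the sums $\sum_{n\in X}I_{G_n\times A}$ are distinct for distinct sets $X$, and they are not finitely generated when $X$ is infinite.

For (ii), the group $Q\times A$ is not exceptional, so $S_{Q\times A,k}\cong\Theta_{Q\times A}$. The Weyl group attached to $(U,\phi)$ is an extension of $N_G(U,\phi)/U$ by $A$, and it splits exactly when $\phi$ extends.
\end{proof}

\subsection{Other characteristics and other groups}\label{other}
We now drop the assumptions $q=p$ and $r\geq1$. The next theorem is proved by the method of \cite{BT,CY}, using the formulas of \cite{BY}. For cyclic $A$ and large $k$, it is the theorem of Co\c{s}kun and Y{\i}lmaz. Write $E_n$ for the elementary abelian group of order $p^n$.

\begin{theorem}\label{coprime}
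Let $q\neq p$, and put $\mathcal I=\{0\}\cup\{n\geq1\mid p^{n+r-2}=1\text{ in }k\}$. On $p$-groups, $kB^A$ is uniserial. Its composition factors, from the top down, are the $S_{E_n\times A,k}$ with $n\in\mathcal I$ in increasing order.
\end{theorem}
\begin{proof}
First let $k$ be algebraically closed, and write $G^*=\Hom(G,A)$. We use the following facts from \cite[Sections 3 and 4]{BY}. For $p$-groups all the denominators there are powers of $p$, so these facts also hold in characteristic $q$.

The algebra $kB^A(G)$ has a basis of primitive idempotents $e^G_{H,\chi}$, with $H\leq G$ and $\chi\in\Hom(H^*,k^\times)$. The idempotents $e^G_{H,\chi}$ and $e_{H,\chi}:=e^H_{H,\chi}$ generate the same subfunctor, and proper restrictions kill $e_{G,\chi}$. Let $Z\unlhd G$ have order $p$, and let $\bar\chi$ be the restriction of $\chi$ to $(G/Z)^*$. Then $e_{G,\chi}$ is a summand of $\Inf e_{G/Z,\bar\chi}$, and
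\[
\Def^G_{G/Z}e_{G,\chi}=\frac{|(G/Z)^*|}{|G^*|}\,(1-p^{r-1}c)\,e_{G/Z,\bar\chi}.
\]
Here $c$ is the number of complements $X$ of $Z$ such that $\chi$ is trivial on $(G/X)^*$.

The values of a subfunctor are ideals, so they are spanned by primitive idempotents. Whenever the above constant is non-zero, $e_{G,\chi}$ and $e_{G/Z,\bar\chi}$ generate the same subfunctor. If $G$ is not elementary abelian, we choose $Z$ in the Frattini subgroup, and then $c=0$. If $G=E_n$ and $\chi\neq1$, the linear forms $\lambda$ on $G$ for which $\chi$ is trivial on $\lambda\otimes A[p]\subseteq G^*$ form a proper subspace. We choose $Z$ in their common kernel, and again $c=0$. If $G=E_n$ and $\chi=1$, then $c=p^{n-1}$.

So each primitive idempotent generates one of the functors $K_n=\gen{e_{E_n,1}}$ with $n\in\mathcal I$. By inflation these form a descending chain, and hence they are all the non-zero subfunctors. Twists fix $e_{E_n,1}$, and every $A$-free subgroup of $E_n\times A$ is a twist of a subgroup of $E_n$. Hence $e_{E_n,1}$ is singular for $n\in\mathcal I$. It is also fixed by automorphisms, so the chain is strict and has the stated factors.

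The $K_n$ are defined over the prime field. For general $k$, a subfunctor is determined by its extension to the algebraic closure, so the same description holds.
\end{proof}

\begin{coro}
Let $A$ be an abelian group with $A[p]$ finite for every prime $p$. If $q>0$, assume that $A[q]\neq1$. Let $\mathcal P_p$ be the chain $\mathcal I$ for $p\neq q$, and the set $\mathcal P$, ordered by paths, for $p=q$. Then the subfunctors of $kB^A$ on finite nilpotent groups correspond to the upward closed subsets of the poset
\[
\Bigl\{(v_p)\in\prod_p\mathcal P_p\Bigm| v_p\text{ is the least element for almost all }p\Bigr\}.
\]
\end{coro}
\begin{proof}
On nilpotent groups, both $kB^A$ and the morphism spaces are tensor products over the primes. Let $k$ be algebraically closed, and write $G=G_q\times G_{q'}$, with $G_q=1$ if $q=0$. As $F(G)$ is an ideal, it equals $\bigoplus_eF_e(G_q)\otimes e$. Here $e$ runs over the primitive idempotents of $kB^A(G_{q'})$, and $F_e$ is a subfunctor on $q$-groups. A family $(F_e)$ arises in this way exactly when $F_e\subseteq F_{e'}$ for all $e'\in\gen e$. Now apply Theorem \ref{main} and the proof of Theorem \ref{coprime}. All the resulting subfunctors are defined over the prime field, so the statement holds for any $k$.
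\end{proof}

\begin{rem}
For $q=p$ and $r\geq1$, no description by closed subsets can hold for all finite groups, or even for metacyclic groups. Let $A$ be a $p$-group. Let $l$ be a prime with $l\equiv1\pmod{p^n}$, and let $G=U\rtimes C$ be the Frobenius group with $U$ of order $l$ and $C$ cyclic of order $p^n$. For each of the $n$ proper subgroups $H$ of $C$, put
\[
v_H=\sum_{\phi\in H^*}\bigl([UH,\phi]_G-[H,\phi]_G\bigr),
\]
where $\phi$ is inflated to $UH$ in the first term.

On the subgroup of index $p$ in $G$, each term restricts to a multiple of $p$. On $C$, each difference restricts to a multiple of $|C:H|$. Deflation by $U$ also kills $v_H$, and every non-trivial normal $A$-free subgroup of $G\times A$ contains $U$. Thus the $v_H$ are singular. They are also linearly independent and fixed by twists and automorphisms.

The factorization (\ref{goursat}) holds for arbitrary finite groups. It shows that every subspace of the span of the $v_H$ is the value at $G$ of a subfunctor. Taking $n\geq2$, we see that the lattice of subfunctors of $kB^A$ is not distributive.
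\end{rem}

\end{document}
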